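\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf1}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title{A short proof of the sharp weak-type $(p,p)$ inequalities\\
for Riesz transforms, $1\le p\le2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
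We give a short, self-contained proof of the theorem of Ba\~nuelos,
Hormozi, and Volberg that each Riesz transform on $\R^n$ or $\T^n$,
acting on real functions, has the weak-type $(p,p)$ constant of the
Hilbert transform for $1\le p\le2$. The endpoint $p=1$ is included.
The proof combines a sum-of-squares identity for Davis's function with
a test function supplied by Schauder's fixed point theorem.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The optimal constant in Kolmogorov's weak-type inequality for conjugate
functions was found by Davis \cite{Davis}, and Janakiraman
\cite{Janakiraman} found the optimal weak-type $(p,p)$ constants for
$1\le p\le2$. Whether Davis's constant also serves for the Riesz
transforms was asked in \cite[Problem~7]{Banuelos}. Ouyang, Spector,
and Stockdale \cite{OSS} used an obstacle problem to obtain the
dimension-free weak-type $(1,1)$ bound $2$, even for the vector transform.

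Ba\~nuelos, Hormozi, and Volberg proved that each individual Riesz
transform has exactly the one-dimensional constant, first for $p=1$
\cite{BHV1} and then for $1<p\le2$ \cite{BHV2}. They approximate the
transverse variables by a finite Markov chain. A weighted positivity
argument in the Hardy space then gives a Bellman inequality for inputs
whose transform is bounded by one. To remove this restriction, they
smooth the Bellman function, prove that a penalized functional has a
maximizer of Sobolev class $W^{1/2,2}$, and confine the transform of that
maximizer by means of its Euler relation.

The proof below also begins with an estimate for bounded transforms, but
both stages are different. The estimate follows directly on $\T^n$ from
three integrations by parts, which show that the Davis functional
is nonincreasing along the Poisson semigroup. We then keep the boundedness
restriction, and apply the estimate to a test function that is constructed
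to satisfy it. This dispenses with the Markov chains, the Hardy space
argument, the smoothing of the Bellman function, the maximization, and the
confinement. To pass from $p=1$ to $p>1$ we follow \cite{BHV2} in retaining
the mean of the input and integrating over its translates, although we do
not need Janakiraman's potential.

The constants are those of \cite{Janakiraman}:
\begin{equation}\label{eq:K}
 K_p=\frac1{a_p},\qquad
 a_p=\frac1\pi\int_{\R}
 \frac{\left|\frac2\pi\log|t|\right|^p}{1+t^2}\,dt .
\end{equation}
Let $\mu$ denote Lebesgue measure on $\R^n$ and Haar probability measure
on $\T^n=(\R/2\pi\mathbb Z)^n$. On either space,
$R_j=-\partial_j(-\Delta)^{-1/2}$ is the operator with multiplier
$-i\xi_j/|\xi|$, taken to be zero at $\xi=0$. For inputs outside $L^2$ it
is the usual principal-value integral.

\begin{theorem}[\cite{BHV1,BHV2}]\label{thm:main}
Suppose that $1\le p\le2$, $1\le j\le n$, and $\Omega$ is $\R^n$ or
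$\T^n$. Then, for all real $f\in L^p(\Omega)$ and all $\lambda>0$,
\begin{equation}\label{eq:main}
 \lambda^p\mu\{|R_jf|>\lambda\}\le K_p\|f\|_p^p .
\end{equation}
For no choice of $p,n,j,\Omega$ can $K_p$ be replaced by a smaller number.
\end{theorem}

By symmetry we take $j=1$ and write $R=R_1$.

Here is an outline for $p=1$ on the torus. Let $E=\{|Rf|>1\}$. Suppose
that we had a function $\psi$, vanishing off $E$ and opposite in sign to
$Rf$, such that $|R\psi|\le1$ everywhere and $|R\psi|=1$ on $E$. Then
\[
 \|f\|_1\ge\int f\,R\psi\,d\mu=-\int\psi\,Rf\,d\mu
 \ge\|\psi\|_1\ge a_1\mu(E),
\]
where the last step is the estimate for bounded transforms. An
approximation to such a $\psi$ suffices, and it is easy to construct. The
relation between weak-type inequalities and test functions with bounded
transform is classical; see Davie and {\O}ksendal \cite{DO}, who pass from
the inequality to the test function.

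\subsection{The constant as a moment}

Throughout, $S$ is a random variable with the even density
$\frac12\sech(\pi s/2)$. Substituting $|t|=e^{\pi s/2}$ in \eqref{eq:K}
gives
\begin{equation}\label{eq:moment}
 a_p=\frac12\int_\R|s|^p\sech\frac{\pi s}2\,ds=\E|S|^p .
\end{equation}

Section~\ref{sec:inputs} collects elementary facts.
Section~\ref{sec:strip} proves the estimate for bounded transforms, and
Section~\ref{sec:test} constructs the test function and deduces
\eqref{eq:main} for smooth periodic inputs. Sections~\ref{sec:euclid}
and~\ref{sec:sharpness} contain the standard transference and sharpness
arguments.

\section{Analytic inputs}\label{sec:inputs}

\subsection{The Davis function}

Put $h(x)=\E|x+S|$. This function is even, with
\[
 h'(x)=\E\sgn(x+S),\qquad h''(x)=\sech(\pi x/2).
\]
It therefore extends to an even holomorphic function on the strip
$\Pi=\{x+iy:|y|<1\}$. Define
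\[
 u(x,y)=\Re h(x+iy),\qquad \Lambda(y)=u(0,y),\qquad |y|<1 .
\]
The function $u$ is harmonic and even in each variable. It is Davis's
strip function, as used in \cite{BHV1,BHV2}. We need only the following
properties.

\begin{lemma}\label{lem:davis}
In $\Pi$ we have $u_{xx}>0$ and
\begin{gather}
 u_x(x,y)=\frac2\pi\arctan\frac{\sinh(\pi x/2)}{\cos(\pi y/2)},
 \label{eq:ux}\\
 \Lambda(y)\le u(x,y)\le|x|+\Lambda(y).\label{eq:u-bounds}
\end{gather}
The function $\Lambda$ extends continuously to $[-1,1]$, with
$\Lambda(\pm1)=0$, and
\begin{equation}\label{eq:legendre}
 xy+\Lambda(y)\le h(x)\qquad(x\in\R,\ |y|\le1),
\end{equation}
with equality at $y=h'(x)\in(-1,1)$.
\end{lemma}

\begin{proof}
We have $u_x(0,y)=0$ and
\[
 u_{xx}(x,y)=\Re\sech\frac{\pi(x+iy)}2
 =\frac{\cosh(\pi x/2)\cos(\pi y/2)}
       {\sinh^2(\pi x/2)+\cos^2(\pi y/2)}>0 .
\]
Integration in $x$ gives \eqref{eq:ux}. Thus $u_x$ has the sign of $x$
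and $|u_x|<1$, which gives \eqref{eq:u-bounds}.

Next, $\Lambda'(0)=0$ and $\Lambda''(y)=-u_{xx}(0,y)=-\sec(\pi y/2)$.
By \eqref{eq:ux} on the real axis, $h'$ increases from $-1$ to $1$ and
$\sec(\pi h'(x)/2)=\cosh(\pi x/2)$. Hence $\Lambda''(h')h''=-1$, and
so $\Lambda'(h'(x))=-x$. It follows that the concave function
$y\mapsto xy+\Lambda(y)$ is largest at $y=h'(x)$. Its maximum
$xh'(x)+\Lambda(h'(x))$ has derivative $h'(x)$ and equals $h(0)$ at $x=0$,
so it equals $h(x)$. Finally,
\[
 \Lambda(h'(x))=h(x)-xh'(x)=\E\bigl[S\sgn(x+S)\bigr]
 \longrightarrow\pm\E S=0\qquad(x\to\pm\infty).\qedhere
\]
\end{proof}

\subsection{Operators on the torus}

Until the end of Section~\ref{sec:test}, all functions are real, and an
integral sign without a domain refers to $\T^n$. Let $A=(-\Delta)^{1/2}$
and $P_t=e^{-tA}$. The operator $A$ is self-adjoint on $L^2(\T^n)$, and its
domain is the Sobolev space $W^{1,2}$. Both $A$ and $R$ annihilate constants
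and produce functions of mean zero, and
\begin{equation}\label{eq:operators}
 R^*=-R,\qquad AR=RA=-\partial_1 .
\end{equation}
For $t>0$, the Poisson operator $P_t$ is convolution with a smooth, strictly
positive probability density. For $\eps>0$, the resolvent
\[
 G_\eps=(I+\eps A)^{-1}=\int_0^\infty e^{-t}P_{\eps t}\,dt
\]
is therefore a contraction on $L^1$. Its multiplier $(1+\eps|k|)^{-1}$
shows that it maps $L^2$ boundedly into $W^{1,2}$.

We shall use three textbook facts. Closed balls of $W^{1,2}$ are compact
in $L^2$. If $w\in W^{1,2}$, then $w_+\in W^{1,2}$ and
$\nabla w_+=\one_{\{w>0\}}\nabla w$ \cite[Lemma~7.6]{GT}. Finally, by
Schauder's theorem, a continuous map of a nonempty compact convex subset
of a Banach space into itself has a fixed point \cite[Theorem~11.1]{GT}.

\section{A Bellman estimate in the strip}\label{sec:strip}

The usual way to estimate $\int u(\psi,\rho)\,d\mu$ is to extend $\psi$
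and $\rho$ harmonically. In the next lemma we instead extend
$u_x(\psi,\rho)$ and $\rho$ harmonically, and let these determine the
extension of $\psi$. The mixed derivative $u_{xy}$ then cancels.

\begin{lemma}\label{lem:squares}
Let $\psi,\rho\in C^\infty(\T^n)$ satisfy $|\rho|<1$ and
$A\rho=-\partial_1\psi$. Put
\[
 I_1=\int u_x(\psi,\rho)\,A\psi\,d\mu,\qquad
 I_2=\int u_y(\psi,\rho)\,A\rho\,d\mu .
\]
Then $I_1+I_2\ge0$.
\end{lemma}

\begin{proof}
We work on $\T^n\times[0,\infty)$, with last coordinate $s$. Write
$\nabla$ for the gradient in all $n+1$ variables and $\iint$ for
integration against $d\mu\,ds$. The functions
\[
 Y=P_s\rho,\qquad V=P_s\bigl[u_x(\psi,\rho)\bigr]
\]
are harmonic and take values in a compact subinterval of $(-1,1)$. Define
$X$ and $W$ by
\[
 \sinh\frac{\pi X}2=\tan\frac{\pi V}2\,\cos\frac{\pi Y}2,
 \qquad W=u_y(X,Y).
\]
By \eqref{eq:ux}, $V=u_x(X,Y)$ everywhere, and $X=\psi$ at $s=0$. All four
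functions are bounded and smooth up to $s=0$, and their derivatives decay
exponentially as $s\to\infty$.

Since $A$ is self-adjoint and acts as $-\partial_s$ on $V$ and $Y$, Green's
formula gives
\begin{equation}\label{eq:green}
 \begin{split}
 I_1&=-\int (X\,\partial_sV)\big|_{s=0}\,d\mu
     =\iint\nabla X\cdot\nabla V,\\
 I_2&=-\int (W\,\partial_sY)\big|_{s=0}\,d\mu
     =\iint\nabla W\cdot\nabla Y .
 \end{split}
\end{equation}
The hypothesis $A\rho=-\partial_1\psi$ gives a second expression for $I_2$:
\begin{equation}\label{eq:jacobian}
 \begin{split}
 I_2=-\int (W\,\partial_1X)\big|_{s=0}\,d\mu
 &=\iint\bigl[\partial_s(W\partial_1X)-\partial_1(W\partial_sX)\bigr]\\
 &=\iint(\partial_sW\,\partial_1X-\partial_1W\,\partial_sX).
 \end{split}
\end{equation}
Because $u_{yy}=-u_{xx}$, the chain rule reads
\[
 \nabla V=u_{xx}\nabla X+u_{xy}\nabla Y,\qquad
 \nabla W=u_{xy}\nabla X-u_{xx}\nabla Y,
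\]
with the derivatives of $u$ evaluated at $(X,Y)$. Substitution in
\eqref{eq:green} and \eqref{eq:jacobian}, respectively, yields
\[
 I_1-I_2=\iint u_{xx}\bigl(|\nabla X|^2+|\nabla Y|^2\bigr),\qquad
 I_2=\iint u_{xx}(\partial_sX\,\partial_1Y-\partial_1X\,\partial_sY).
\]
Adding twice the second identity to the first, we obtain
\begin{equation}\label{eq:squares}
 I_1+I_2=\iint u_{xx}\Bigl[(\partial_1X-\partial_sY)^2
 +(\partial_sX+\partial_1Y)^2
 +\sum_{k=2}^n\bigl((\partial_kX)^2+(\partial_kY)^2\bigr)\Bigr].
\end{equation}
This is nonnegative because $u_{xx}>0$.
\end{proof}

For $c=0$, the following estimate is contained in \cite{BHV1}.

\begin{proposition}\label{prop:strip}
Let $\psi\in L^2(\T^n)$ and $|c|<1$. If $\rho=c+R\psi$ satisfies
$|\rho|\le1$ almost everywhere, then
\begin{equation}\label{eq:strip}
 \Lambda(c)\le\|\psi\|_1+\int\Lambda(\rho)\,d\mu .
\end{equation}
\end{proposition}

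\begin{proof}
The nonnegative functions $1\pm\rho$ have positive means $1\pm c$, so
$|P_t\rho|<1$ for $t>0$. By \eqref{eq:operators}, the smooth pair
$(P_t\psi,P_t\rho)$ satisfies the hypotheses of Lemma~\ref{lem:squares}.
Hence
\[
 J(t)=\int u(P_t\psi,P_t\rho)\,d\mu
\]
has $J'(t)\le0$ for $t>0$. As $t\to\infty$, the pair converges uniformly to
$(\int\psi\,d\mu,c)$. Using both parts of \eqref{eq:u-bounds}, we get
\[
 \Lambda(c)\le u\Bigl(\int\psi\,d\mu,\,c\Bigr)\le J(t)
 \le\|\psi\|_1+\int\Lambda(P_t\rho)\,d\mu .
\]
As $t\downarrow0$ we have $P_t\rho\to\rho$ in $L^2$. Since $\Lambda$ is
continuous on $[-1,1]$, \eqref{eq:strip} follows.
\end{proof}

\begin{remark}
The change of variables $(x,y)\mapsto(u_x,y)$ is the partial Legendre
transform, which classically relates the Laplace equation to the
Monge--Amp\`ere equation; compare J\"orgens \cite{Jorgens}. A lower bound on
the Hessian determinant also underlies the dual Bellman method of
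Ba\~nuelos and Os\k{e}kowski \cite{BO} for the strong $L^p$ inequalities.
No result of these papers is used here.
\end{remark}

\section{Test functions and translates}\label{sec:test}

We obtain the test function from a stationary conservation law with
viscosity,
\[
 A\rho-\eps\Delta\rho=-\partial_1\bigl[b(1-\rho^2)\bigr].
\]
The flux vanishes at $\rho=\pm1$, so the standard truncation proof of the
maximum principle gives $|\rho|\le1$, however large the coefficient $b$ is.

\begin{lemma}\label{lem:test}
Let $b\in L^\infty(\T^n)$, $|c|<1$, and $\eps>0$. There is a function
$\rho\in W^{1,2}$ such that
\begin{equation}\label{eq:test}
 |\rho|\le1\quad\text{almost everywhere},\qquad
 \rho=c+RG_\eps\bigl[b(1-\rho^2)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
The function $y\mapsto(1-y^2)_+$ is bounded and Lipschitz. Therefore the map
\[
 \rho\longmapsto c+RG_\eps\bigl[b(1-\rho^2)_+\bigr]
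\]
is continuous on $L^2$ and sends all of $L^2$ into one closed ball of
$W^{1,2}$. This ball is convex and compact in $L^2$, so Schauder's theorem
gives a fixed point $\rho\in W^{1,2}$. Its mean is $c$. It remains to prove
that $|\rho|\le1$.

Put $\phi=b(1-\rho^2)_+$ and $v=(\rho-1)_+$. Pairing the equation
$(I+\eps A)(\rho-c)=R\phi$ with $Av$ and using \eqref{eq:operators}, we
find
\[
 \int v\,A\rho\,d\mu+\eps\int\nabla\rho\cdot\nabla v\,d\mu
 =-\int\phi\,\partial_1v\,d\mu .
\]
Since $\nabla v=\one_{\{\rho>1\}}\nabla\rho$, the right side is zero and the
second term on the left is $\eps\|\nabla v\|_2^2$. Moreover,
$v(\rho-1)=v^2$ and $P_t(\rho-1)\le P_tv$, so
\[
 \int v\,(\rho-P_t\rho)\,d\mu\ge\int v\,(v-P_tv)\,d\mu\ge0 .
\]
Dividing by $t$ and letting $t\downarrow0$ gives $\int vA\rho\,d\mu\ge0$.
Thus $\nabla v=0$, and $v$ is constant. As $\rho$ has mean $c<1$, this
constant is zero, that is, $\rho\le1$. The function $-\rho$ is a fixed point
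for the data $-b,-c$, so also $-\rho\le1$.
\end{proof}

We now take $b$ large on the level set of $Rf$. The result is a weak form
of the prescribed-mean inequality of \cite[Proposition~3.3]{BHV2}.

\begin{proposition}\label{prop:mean}
Let $f\in C^\infty(\T^n)$, $\m=\int f\,d\mu$, and $E=\{|Rf|>1\}$. Then
\begin{equation}\label{eq:mean}
 h(\m)\le\int_E|f|\,d\mu+\int_{E^c}h(f)\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
For $0<\eps<1$, let $\rho=\rho_\eps$ be given by Lemma~\ref{lem:test} with
\[
 c=h'(\m),\qquad b=-\eps^{-1}\one_E\sgn(Rf).
\]
Put $\phi=b(1-\rho^2)$. Pairing $(I+\eps A)(\rho-c)=R\phi$ with $f$ gives
\begin{equation}\label{eq:pairing}
 \int(f+\eps Af)\rho\,d\mu-c\,\m
 =-\int\phi\,Rf\,d\mu=\int_E|\phi|\,|Rf|\,d\mu\ge\|\phi\|_1 .
\end{equation}
The left side is at most $2\|f\|_1+\|Af\|_1$, whence
\[
 \int_E(1-\rho^2)\,d\mu=\eps\|\phi\|_1\longrightarrow0
 \qquad(\eps\downarrow0).
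\]
Thus $|\rho|\to1$ in measure on $E$. Since $\Lambda$ is continuous and
$\Lambda(\pm1)=0$, it follows that $\int_E\Lambda(\rho)\,d\mu\to0$.

Apply Proposition~\ref{prop:strip} to $\psi=G_\eps\phi$, noting that
$\|\psi\|_1\le\|\phi\|_1$. Together with the equality case of
\eqref{eq:legendre} and with \eqref{eq:pairing}, this gives
\begin{align*}
 h(\m)=c\,\m+\Lambda(c)
 &\le c\,\m+\|\phi\|_1+\int\Lambda(\rho)\,d\mu\\
 &\le\int\bigl[f\rho+\Lambda(\rho)\bigr]\,d\mu+\eps\|Af\|_1\\
 &\le\int_E|f|\,d\mu+\int_{E^c}h(f)\,d\mu
   +\int_E\Lambda(\rho)\,d\mu+\eps\|Af\|_1 .
\end{align*}
In the last line we used $|\rho|\le1$ on $E$ and \eqref{eq:legendre} on
$E^c$. The final two terms tend to zero with $\eps$.
\end{proof}

\begin{corollary}\label{cor:torus}
If $1\le p\le2$ and $f\in C^\infty(\T^n)$, then
$a_p\,\mu\{|Rf|>1\}\le\|f\|_p^p$.
\end{corollary}

\begin{proof}
Keep the notation $\m,E$. Regard $(\T^n,\mu)$ as a probability space, take
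$S$ independent of it, and put $Z=f+\one_{E^c}S$. Adding a constant $r$ to
$f$ does not change $E$, so \eqref{eq:mean} for $f+r$ says that
\[
 \E|\m+S+r|\le\E|Z+r|,\qquad r\in\R .
\]
For $p>1$ we use, as in \cite[Section~4]{BHV2}, the identity
\[
 |x|^p=\frac{p(p-1)}2\int_0^\infty
 \bigl(|x+r|+|x-r|-2r\bigr)r^{p-2}\,dr .
\]
It holds because the expression in parentheses equals $2(|x|-r)_+$.
By Tonelli's theorem when $p>1$, and by taking $r=0$ when $p=1$, we conclude
that
\begin{equation}\label{eq:comparison}
 \E|\m+S|^p\le\E|Z|^p .
\end{equation}

The convexity of $|\cdot|^p$, and the concavity and subadditivity of
$t^{p/2}$ on $[0,\infty)$, give
\[
 |s|^p\le\frac{|x+s|^p+|x-s|^p}2\le(x^2+s^2)^{p/2}\le|x|^p+|s|^p .
\]
Since $S$ is symmetric, \eqref{eq:moment} now implies
$a_p\le\E|x+S|^p\le|x|^p+a_p$ for every real $x$. Inserting these bounds in
\eqref{eq:comparison}, we obtain
\[
 a_p\le\|f\|_p^p+a_p\,\mu(E^c),
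\]
which is the assertion.
\end{proof}

\section{Passage to Euclidean space and to $L^p$}\label{sec:euclid}

The transference arguments in this section and the next are of the kind
introduced by de Leeuw \cite{deLeeuw}; compare \cite[Sections~5--6]{BHV2}.
Write $M(\xi)=-i\xi_1/|\xi|$, with $M(0)=0$, and
$\widehat f(\xi)=\int_{\R^n}f(x)e^{-ix\cdot\xi}\,dx$.

\begin{proposition}\label{prop:upper}
Inequality \eqref{eq:main} holds on $\T^n$ and on $\R^n$.
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\lambda=1$.

\emph{Smooth inputs on $\R^n$.}
Let $f\in C_c^\infty(\R^n)$ be real. For large $\ell$, the function
$f_\ell(\theta)=f(\ell\theta)$ is supported in $(-\pi,\pi)^n$ and defines a
smooth function on $\T^n$. Its periodic transform satisfies
\[
 g_\ell(x):=(Rf_\ell)(x/\ell)
 =(2\pi\ell)^{-n}\sum_{k\in\mathbb Z^n}
 M(k/\ell)\,\widehat f(k/\ell)\,e^{ix\cdot k/\ell}.
\]
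This is a Riemann sum for the Fourier integral of $Rf(x)$. The integrand is
bounded, continuous away from the origin, and rapidly decreasing, so
$g_\ell(x)\to Rf(x)$ for every $x$ as $\ell\to\infty$.
Corollary~\ref{cor:torus} for $f_\ell$, multiplied by $(2\pi\ell)^n$, reads
\[
 \mu\{x\in(-\pi\ell,\pi\ell)^n:|g_\ell(x)|>1\}
 \le K_p\|f\|_{L^p(\R^n)}^p .
\]
Fatou's lemma gives \eqref{eq:main} for $f$.

\emph{General inputs.}
On either space, approximate a real $f\in L^p$ in norm by real, smooth,
compactly supported functions $f_k$. Then $Rf_k\to Rf$ in measure, by the
classical continuity of singular integrals from $L^p$, $1\le p<\infty$, to
convergence in measure \cite{CZ1,CZ2}. (This fact serves only to identify
the limit: the estimate for smooth inputs already shows that $Rf_k$ is Cauchy
in measure.) Pass to a subsequence converging almost everywhere and apply
Fatou's lemma again.
\end{proof}

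\section{Sharpness}\label{sec:sharpness}

We use the one-dimensional extremal of \cite{Davis,Janakiraman}, and carry
it to $\R^n$ by making it oscillate rapidly on a cube. Let $Q=[0,2\pi)^n$.
For a function $v$ on $\T^n$ and a positive integer $N$, put
$T_Nv(x)=\one_Q(x)v(Nx)$. By periodicity,
\begin{equation}\label{eq:TN}
 \|T_Nv\|_{L^q(\R^n)}^q=(2\pi)^n\|v\|_{L^q(\T^n)}^q,\qquad 1\le q<\infty .
\end{equation}

\begin{lemma}\label{lem:oscillation}
If $v\in L^2(\T^n)$ has mean zero, then $RT_Nv-T_NRv\to0$ in $L^2(\R^n)$
as $N\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:TN}, the operators $RT_N-T_NR$ are uniformly bounded from
$L^2(\T^n)$ to $L^2(\R^n)$. It is therefore enough to consider
$v(\theta)=e^{ik\cdot\theta}$ with $k\ne0$. In that case
\[
 \|RT_Nv-T_NRv\|_2^2=(2\pi)^{-n}\int_{\R^n}
 |M(\xi+Nk)-M(k)|^2\,|\widehat{\one_Q}(\xi)|^2\,d\xi ,
\]
which tends to zero by dominated convergence.
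\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:upper}, only optimality remains. On $\T^n$
consider the mean-zero $L^2$ function
\[
 f_*(\theta)=\frac2\pi\log\Bigl|\cot\frac{\theta_1}2\Bigr|
 =\frac4\pi\sum_{k\ge0}\frac{\cos((2k+1)\theta_1)}{2k+1}.
\]
The operator $R$ replaces each cosine by the corresponding sine, so
$Rf_*=\sgn(\sin\theta_1)$. The variable $t=\cot(\theta_1/2)$ has density
$1/(\pi(1+t^2))$, so $\|f_*\|_p^p=a_p$ by \eqref{eq:K}.

Suppose that \eqref{eq:main} holds on $\Omega$ with $C$ in place of $K_p$,
and fix $0<\lambda<1$. If $\Omega=\T^n$, the input $f_*$ gives
$\lambda^p\le Ca_p$. If $\Omega=\R^n$, use the inputs $T_Nf_*$. Since
$|T_NRf_*|=1$ almost everywhere on $Q$, Lemma~\ref{lem:oscillation},
Chebyshev's inequality, and \eqref{eq:TN} give
\[
 \lambda^p(2\pi)^n
 \le\liminf_{N\to\infty}\lambda^p\mu\{|RT_Nf_*|>\lambda\}
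 \le C(2\pi)^na_p .
\]
In both cases, letting $\lambda\uparrow1$ shows that $C\ge1/a_p=K_p$.
\end{proof}

\begin{remark}[Scope]
Theorem~\ref{thm:main} is the full statement of \cite[Theorem~1.1]{BHV2},
and it contains \cite[Theorem~1.1]{BHV1}. Those papers also prove integral
refinements of \eqref{eq:main}, and \cite{BHV1} treats general sub-Markov
generators in the transverse variables. These further results are not
reproved here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Banuelos}
R.~Ba\~nuelos, The foundational inequalities of D.~L.~Burkholder and some
of their ramifications. \emph{Illinois J. Math.} \textbf{54} (2010),
789--868.

\bibitem{BHV1}
R.~Ba\~nuelos, M.~Hormozi, and A.~Volberg, On the sharp weak-type inequality
for Riesz transforms. Preprint, 2026, arXiv:2611.11788.

\bibitem{BHV2}
R.~Ba\~nuelos, M.~Hormozi, and A.~Volberg, Sharp weak-type $(p,p)$
inequalities for Riesz transforms, $1\le p\le2$. Preprint, 2026,
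arXiv:2611.19539.

\bibitem{BO}
R.~Ba\~nuelos and A.~Os\k{e}kowski, A dual approach to $L^p$ estimates for
orthogonal martingales satisfying the differential subordination. Preprint,
2026, arXiv:2611.00932.

\bibitem{CZ1}
A.~P.~Calder\'on and A.~Zygmund, On the existence of certain singular
integrals. \emph{Acta Math.} \textbf{88} (1952), 85--139.

\bibitem{CZ2}
A.~P.~Calder\'on and A.~Zygmund, Singular integrals and periodic functions.
\emph{Studia Math.} \textbf{14} (1954), 249--271.

\bibitem{DO}
A.~M.~Davie and B.~{\O}ksendal, Analytic capacity and differentiability
properties of finely harmonic functions. \emph{Acta Math.} \textbf{149}
(1982), 127--152.

\bibitem{Davis}
B.~Davis, On the weak type $(1,1)$ inequality for conjugate functions.
\emph{Proc. Amer. Math. Soc.} \textbf{44} (1974), 307--311.

\bibitem{deLeeuw}
K.~de Leeuw, On $L_p$ multipliers. \emph{Ann. of Math. (2)} \textbf{81}
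(1965), 364--379.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential
equations of second order}. 2nd ed., Springer, Berlin, 1983.

\bibitem{Janakiraman}
P.~Janakiraman, Best weak-type $(p,p)$ constants, $1\le p\le2$, for
orthogonal harmonic functions and martingales. \emph{Illinois J. Math.}
\textbf{48} (2004), 909--921.

\bibitem{Jorgens}
K.~J\"orgens, \"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$.
\emph{Math. Ann.} \textbf{127} (1954), 130--134.

\bibitem{OSS}
Y.~Ouyang, D.~Spector, and C.~B.~Stockdale, A dimension-free weak-type
$(1,1)$ bound for the vector Riesz transform on $\R^n$. Preprint, 2026,
arXiv:2608.18068.

\end{thebibliography}
\end{document}
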